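\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\Lt}{\widetilde{\mathcal L}}
\newcommand{\Ut}{\widetilde U}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\ad}{\operatorname{ad}}

\title{Primitive ideals for Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the annihilator of every irreducible module for the universal central extension of a multiloop Lie torus, with or without degree derivations. No integrability or weight condition is imposed. The primitive ideals are classified by a central character, a closed subscheme of the torus, and an orbit of primitive ideals of a finite dimensional Lie algebra attached to the isolated and embedded points of that subscheme.
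\end{abstract}

\section*{Introduction}

Extended affine Lie algebras are built from Lie tori, and all centreless Lie tori outside one family of type A are multiloop algebras \cite{ABFP}. Let $\LL$ be a multiloop Lie torus. It is a Lie algebra over a Laurent polynomial ring $R$. Let $\Lb$ be its universal central extension, and let $\Lt$ be obtained from $\Lb$ by adding the degree derivations.

Eswara Rao and Sharma \cite{RS} classified the irreducible integrable $\Lt$-modules of non-zero level with finite dimensional weight spaces, and Pal \cite{P} treated level zero. In both cases, once the grading is forgotten, the module lives on finitely many lines or points of the torus $\operatorname{Spec}R$. Some integrable modules with infinite dimensional weight spaces are studied in \cite{GTW}.

One would like to know what remains of this picture for an arbitrary irreducible module. A list of all irreducible modules is out of reach even for $\mathfrak{sl}_3$. The accepted substitute is a list of their annihilators, the primitive ideals of the enveloping algebra. We give this list for $\Lb$ and for $\Lt$.

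Let $V$ be any irreducible $\Lb$-module. The centre acts by a character $\chi$. The elements of $\LL$ that kill $V$ form an ideal $I\LL$, where $I$ is an ideal of $R$; we think of the subscheme defined by $I$ as the support of $V$. Let $J\supseteq I$ be the ideal obtained by deleting the isolated and embedded points of the support. Then $\fj=J\LL/I\LL$ is a finite dimensional Lie algebra. We prove the following.
\begin{enumerate}
\item The annihilator of $V$ is generated by the central relations, by $I\LL$, and by the relations that hold in the action of $\fj$ (Theorem \ref{main}). In particular, if $\LL$ acts faithfully, the annihilator is generated by central elements.
\item The primitive ideals of $U(\Lb)$ correspond bijectively to triples consisting of $\chi$, an ideal $I$ compatible with $\chi$, and a faithful orbit of primitive ideals for $\fj$ (Theorem \ref{class}).
\item The primitive ideals of $U(\Lt)$ that do not contain $\Lb$ correspond bijectively to the orbits of the grading torus on the non-trivial primitive ideals of $U(\Lb)$ (Theorem \ref{graded}).
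\end{enumerate}
The problem is thereby reduced to finite dimensional Lie algebras, where it is solved in \cite{Du,MR2}. As applications we decide which central quotients of $U(\Lb)$ are simple, and we compute the annihilators of the modules of \cite{RS}.

The closest earlier work concerns affine Lie algebras, the case of one variable. Chari \cite{C} determined the annihilators of Verma modules. Biswal and Sierra \cite{BS} proved that the enveloping algebra of an affine Lie algebra is simple at every non-zero level, and that its proper quotients at level zero have polynomial growth. We know of no earlier classification in two or more variables.

In two variables a new kind of ideal appears. Consider the natural map
\[
U(\fg\otimes\CC[t_0^{\pm1},t_1^{\pm1}])\longrightarrow U(\fg\otimes\CC[t_0^{\pm1}])\otimes\CC[t_1^{\pm1}].
\]
Its image has infinite growth. Its kernel is prime and contains no non-zero element of the Lie algebra, yet for a root vector $e$ it contains
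\[
(e\otimes t_0)(e\otimes t_1)-(e\otimes 1)(e\otimes t_0t_1).
\]
This ideal describes a line that moves in the torus. The main point of the paper is that the support of an irreducible module cannot move.

The proof combines two known ideas. One is Martindale's method of shortening an identity in a prime ring \cite{Ma}. The other is the use of locality to prove linear independence of vertex operators, as in \cite{DM}. Our modules need not be restricted, so we cannot divide by the factor that gives locality. We compare leading coefficients of polynomial identities instead. Moving a relation into an extreme root space is a standard step (compare \cite{BS}), and so is the reduction to an inner derivation in section \ref{s6} (compare \cite{Pa}).

Section \ref{s1} fixes notation and records the two theorems we quote. Section \ref{s2} defines the support. Section \ref{s3} contains the independence result on which everything rests. Sections \ref{s4} and \ref{s5} prove the first two statements above, section \ref{s6} proves the third, and section \ref{s7} gives the applications.

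\section{Notation and Preliminaries}\label{s1}

We work over $\CC$. Ideals of associative algebras are two-sided.

\subsection{Multiloop algebras and Lie tori}
Let $\fg$ be a finite dimensional simple Lie algebra with Killing form $(\cdot|\cdot)$. Let $\sigma_0,\dots,\sigma_n$, $n\ge0$, be commuting automorphisms of $\fg$ of finite orders $m_0,\dots,m_n$, and let $\epsilon_i$ be a primitive $m_i$-th root of unity. Put
\[
\Gamma=\bigoplus_i m_i\ZZ,\qquad A=\CC[t_0^{\pm1},\dots,t_n^{\pm1}],\qquad R=\CC[t_0^{\pm m_0},\dots,t_n^{\pm m_n}].
\]
For $k\in\ZZ^{n+1}$ let $\fg(\bar k)=\{X\in\fg\mid \sigma_iX=\epsilon_i^{k_i}X \text{ for all } i\}$. The multiloop algebra is
\[
\LL=\bigoplus_{k\in\ZZ^{n+1}}\fg(\bar k)\otimes t^k .
\]
It is a Lie torus if $\fg(\bar0)$ is simple and the $\fg(\bar 0)$-modules $\fg(\bar k)$ satisfy the conditions of \cite{ABFP,RS}. We use only that $\fg(\bar0)$ contains an $\mathfrak{sl}_2$-triple $(e,h,f)$, which we fix.

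We write $[\ ,\ ]_0$ for the bracket of $\LL$. It is $R$-bilinear, $\LL$ is a free $R$-module of finite rank, and
\begin{equation}\label{dec}
\fg\otimes A=\bigoplus_k t^k\LL,
\end{equation}
where $k$ runs over representatives of $\ZZ^{n+1}/\Gamma$.

Let $\fg_i$ and $\LL_i$ be the eigenspaces of $\ad h$, and let $\nu\ge2$ be the largest eigenvalue. Each $\LL_i$ is a free $R$-module, and $A\LL_i=\fg_i\otimes A$. The map $(\ad e)^\nu$ sends $\LL_{-\nu}$ bijectively onto $\LL_\nu$ and kills the other $\LL_i$. Put $\LL_-=\bigoplus_{i<0}\LL_i$.

\begin{lem}\label{ideals}
\begin{enumerate}
\item[(1)] $\LL$ is perfect, and every ideal of $\LL$ equals $I\LL$ for a unique ideal $I$ of $R$.
\item[(2)] For any ideal $J$ of $R$, the elements of $\LL/J\LL$ killed by $\LL_-$ lie in $\LL_{-\nu}/J\LL_{-\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathfrak i$ be an ideal of $\LL$. By Burnside's theorem $A\mathfrak i=\fg\otimes I'$ for an ideal $I'$ of $A$. The automorphisms $\sigma_i^{-1}\otimes(t_i\mapsto\epsilon_it_i)$ fix $\LL$ pointwise. So $I'$ is stable under $t_i\mapsto\epsilon_it_i$, and hence $I'=AI$ with $I=I'\cap R$. Now \eqref{dec} gives $R\mathfrak i=I\LL$. For $\mathfrak i=[\LL,\LL]_0$ this shows that $\LL$ is perfect. In general
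\[
I\LL=[\LL,I\LL]_0=[\LL,\mathfrak i]_0\subseteq\mathfrak i\subseteq I\LL .
\]

(2) Such an element lies in $\fg\otimes(A/AJ)$ and is killed by all $\fg_j$ with $j<0$. A non-zero vector of $\fg_i$ with this property generates an ideal of $\fg$ contained in $\bigoplus_{j\ge i}\fg_j$. Hence $i=-\nu$.
\end{proof}

\subsection{The universal central extension}
Let $\Omega$ be the module of differentials of $R$, and put $Z=\Omega/dR$. The rules
\[
(X\otimes a\,|\,Y\otimes b)=(X|Y)ab,\qquad (d(X\otimes a)\,|\,Y\otimes b)=(X|Y)\,b\,da
\]
define $(\xi|\eta)\in R$ and $(d\xi|\eta)\in\Omega$ for $\xi,\eta\in\LL$. The universal central extension of $\LL$ is $\Lb=\LL\oplus Z$, where $Z$ is central and $[\xi,\eta]=[\xi,\eta]_0+\overline{(d\xi|\eta)}$; see \cite{S}. Thus for $a,b\in R$,
\begin{equation}\label{br}
[a\xi,b\eta]=ab[\xi,\eta]_0+\overline{ab\,(d\xi|\eta)+b\,(\xi|\eta)\,da}.
\end{equation}
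A product $a\xi$ with $a\in R$ and $\xi\in\LL$ is always formed in $\LL$. The central term in \eqref{br} vanishes for $\xi\in\LL_i$ and $\eta\in\LL_j$ unless $i+j=0$.

Let $D$ be the span of the degree derivations $d_0,\dots,d_n$. Put $\Lt=\Lb\oplus D$, $U=U(\Lb)$ and $\Ut=U(\Lt)$.

\subsection{Rational ideals}
\begin{defn}
An algebra $B$ is \emph{rational} if it is prime and any $b,b'\in B$ with $brb'=b'rb$ for all $r\in B$ are linearly dependent. An ideal is rational if its quotient algebra is.
\end{defn}

By \cite{Ma} this says that the extended centroid of $B$ is $\CC$. Taking $b=1$, we see that the centre of a rational algebra is $\CC$.

\begin{lem}\label{primrat}
A primitive algebra of countable dimension is rational.
\end{lem}

\begin{proof}
Let $V$ be a faithful irreducible module. Its endomorphisms are scalars, since its dimension is countable. Suppose that $brb'=b'rb$ for all $r$ and that $bv\ne0$. If $b'v\notin\CC bv$, the density theorem gives $r$ with $rbv=0$ and $rb'v=v$. Then $brb'v\ne0=b'rbv$, which is impossible. So $b'v=\lambda bv$. Now $(b'-\lambda b)rbv=br(b'-\lambda b)v=0$ for all $r$, and so $b'=\lambda b$.
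\end{proof}

Let a connected affine algebraic group $G$ act rationally on an algebra $S$. For an ideal $Q$ put $(Q:G)=\bigcap_{g\in G}gQ$. This is the largest $G$-stable ideal in $Q$. A proper $G$-stable ideal $Q'$ is \emph{$G$-rational} if the following hold in $S/Q'$.
\begin{enumerate}
\item[(a)] The product of two non-zero $G$-stable ideals is non-zero.
\item[(b)] Every $G$-equivariant bimodule map from a non-zero $G$-stable ideal into $S/Q'$ is multiplication by a scalar.
\end{enumerate}
In other words, $Q'$ is $G$-prime and the $G$-invariants of the extended centroid of $S/Q'$ are scalars.

\begin{thm}\label{quoted}
\begin{enumerate}
\item[(1)] {\rm(Dixmier \cite{Di}, Moeglin \cite{Mo})} An ideal of the enveloping algebra of a finite dimensional Lie algebra is primitive if and only if it is rational.
\item[(2)] {\rm(Moeglin and Rentschler \cite{MR1}; for arbitrary $S$, Lorenz \cite{L})} The map $Q\mapsto(Q:G)$ induces a bijection from the $G$-orbits of rational ideals of $S$ onto the $G$-rational ideals.
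\end{enumerate}
\end{thm}

\begin{lem}\label{restrict}
Let a rational algebra $B$ be generated by a subalgebra $S$ and a subspace $\mathcal D$ with $[\mathcal D,S]\subseteq S$. Suppose that $G$ acts rationally on $S$, and that its Lie algebra acts by the derivations $\ad\mathcal D$. Then the zero ideal of $S$ is $G$-rational.
\end{lem}

\begin{proof}
If $\mathcal I$ is a $G$-stable ideal of $S$, then $\mathcal IB=B\mathcal I$ is an ideal of $B$. This gives (a).

Let $\phi:\mathcal I\to S$ be as in (b). It commutes with $\ad\mathcal D$. Consider the $r\in B$ such that
\[
b\,r\,\phi(b')=\phi(b)\,r\,b'\quad\text{for all }b,b'\in\mathcal I .
\]
They form a subspace that contains $1$ and is stable under left multiplication by $S$. It is also stable under left multiplication by $\delta\in\mathcal D$, because $b\delta=\delta b-[\delta,b]$. So it is all of $B$. Taking $b'=b$ gives $\phi(b)\in\CC b$ for every $b\in\mathcal I$. Hence $\phi$ is a scalar.
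\end{proof}

\section{The support of a rational ideal}\label{s2}

\subsection{Admissible ideals}
Let $\chi$ be a linear form on $Z$. We view it as a form on $\Omega$ that kills $dR$.

\begin{defn}
An ideal $I$ of $R$ is \emph{$\chi$-admissible} if $\chi(I\Omega)=0$.
\end{defn}

Since $b\,da=d(ab)-a\,db$, an admissible ideal also satisfies $\chi(R\,dI)=0$. By \eqref{br}, the cocycle $\chi(d\xi|\eta)$ then descends to $\LL/I\LL$. For a subalgebra $\mathfrak a$ of $\LL/I\LL$, let $U_\chi(\mathfrak a)$ be the algebra generated by $\mathfrak a$ with relations
\[
\xi\eta-\eta\xi=[\xi,\eta]_0+\chi(d\xi|\eta).
\]
The PBW theorem holds for it, and it is a domain. The algebra $U_\chi(\LL/I\LL)$ is the quotient of $U$ by the ideal generated by $I\LL$ and the elements $\omega-\chi(\omega)$, $\omega\in Z$.

Let $P$ be a rational ideal of $U$. In $U/P$ the space $Z$ acts by a linear form $\chi$, the \emph{central character} of $P$. The elements of $\LL$ that become scalars in $U/P$ form an ideal. By Lemma \ref{ideals} it equals $I\LL$. We call $I$ the \emph{support ideal} of $P$.

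\begin{lem}\label{supp}
The support ideal $I$ is $\chi$-admissible, and $I\LL=P\cap\LL$.
\end{lem}

\begin{proof}
Let $a\in I$ and $b\in R$. The elements $ae$ and $abe$ are central in $U/P$. So in $U/P$ we have
\[
0=[ae,bf]-[abe,f]=(e|f)\chi(b\,da)=-(e|f)\chi(a\,db).
\]
As $(e|f)\ne0$, the ideal $I$ is admissible. For $\xi\in I\LL$ and $\eta\in\LL$ it follows that $[\xi,\eta]_0=[\xi,\eta]=0$ in $U/P$. These elements span $I\LL$.
\end{proof}

\subsection{Removing the points}\label{points}
Let $I$ be any $\chi$-admissible ideal. Let $J/I$ be the sum of all finite dimensional ideals of $R/I$. It is finite dimensional because $R$ is noetherian, and $R/J$ has no non-zero finite dimensional ideal. Put
\[
\fj=J\LL/I\LL,\qquad \MM=\LL/J\LL=\bigoplus_i\MM_i .
\]

\begin{lem}\label{xq}
There are $x\in R$ and a non-zero polynomial $q$ with the following properties.
\begin{enumerate}
\item[(1)] $\MM$ is torsion free over $\CC[x]$.
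\item[(2)] $q(x)\LL$ commutes with $\fj$ in $U_\chi(\LL/I\LL)$.
\item[(3)] $q(x)\LL\cap J\LL\subseteq I\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
No associated prime $\mathfrak p$ of $R/J$ is maximal. So the elements of $R$ that are algebraic over $\CC$ modulo $\mathfrak p$ form a proper subspace. Choose $x$ outside these finitely many subspaces. Then non-zero polynomials in $x$ are not zero divisors on $R/J$, which gives (1).

Choose a polynomial $q_0\neq0$ with $q_0(x)J\subseteq I$, and put $q=q_0^2$. For $\xi\in\LL$ and $\eta\in J\LL$, formula \eqref{br} shows that the two components of $[q(x)\xi,\eta]$ come from $I\LL$ and $I\Omega$. This gives (2). If $q(x)\xi\in J\LL$, then $\xi\in J\LL$ by (1), and (3) follows.
\end{proof}

Let $E$ be the image of $q(x)\LL_\nu$ in $\LL/I\LL$. By (3) it embeds in $\MM_\nu$, so it is torsion free over $\CC[x]$. In $U_\chi(\LL/I\LL)$ the elements of $E$ commute with each other and with $\fj$.

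\section{Independence of currents}\label{s3}

In this section and the next, $P$ is a rational ideal of $U$ with central character $\chi$ and support ideal $I$. We keep the notation of subsection \ref{points}. Put $B=U/P$, and let $B_0$ be the subalgebra of $B$ generated by $\fj$.

\subsection{Currents}
Let $z$ be an indeterminate. A \emph{current} is a linear map $\phi:\CC[z]\to B$. Currents form a bimodule over $B[z]$ by
\[
(b\phi b')(p)=b\,\phi(p)\,b',\qquad (z\phi)(p)=(\phi z)(p)=\phi(zp).
\]
The currents with values in $\CC$ form a subspace $\mathcal S$, and they commute with $B[z]$. Each $\xi\in\LL$ gives a current $\hat\xi$, defined by $\hat\xi(p)=p(x)\xi$. We have
\begin{equation}\label{cur}
\widehat{p(x)\xi}=p(z)\hat\xi,\qquad [\eta,\hat\xi]\in\widehat{[\eta,\xi]_0}+\mathcal S .
\end{equation}

Let $C$ be the subalgebra of elements of $B[z]$ that commute with every $\hat\xi$. By \eqref{cur} and the Jacobi identity, $[\LL,C]\subseteq C$.

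\begin{lem}\label{local}
The algebra $C$ contains $\CC[z]$, the space $q(z)B_0$, and the elements
\[
\eta^\sharp=x^2\eta-2z\,(x\eta)+z^2\eta,\qquad\eta\in\LL .
\]
\end{lem}

\begin{proof}
The first claim is clear, and the second follows from Lemma \ref{xq}(2). For the third, write $a=p(x)$. By \eqref{br}, for $l=0,1,2$ the value of $[\hat\xi,\,z^l(x^{2-l}\eta)]$ at $p$ is
\[
x^2a[\xi,\eta]_0+\chi\big(x^2a\,(d\xi|\eta)+x^2(\xi|\eta)\,da+l\,xa\,(\xi|\eta)\,dx\big).
\]
This is an affine function of $l$, so its second difference vanishes.
\end{proof}

\begin{lem}\label{lead}
Let $u,v\in B[z]$ be non-zero.
\begin{enumerate}
\item[(1)] $uCv\ne0$.
\item[(2)] If $urv=vru$ for all $r\in C$, then $u$ and $v$ are linearly dependent over $\CC[z]$.
\item[(3)] Every non-zero ideal of $B[z]$ contains an element $p(z)b$ with $0\ne p\in\CC[z]$ and $0\ne b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\eta_1^\sharp\cdots\eta_j^\sharp=\eta_1\cdots\eta_j\,z^{2j}+\text{lower terms}$. Hence every non-zero $b\in B$ is the leading coefficient of an element of $C$. As $B$ is prime, (1) follows by comparing leading coefficients.

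(2) Suppose that $u,v$ are independent. The expression $urv-vru$ is $\CC[z]$-bilinear and alternating in $u,v$. So we may replace $u,v$ by an independent pair in $\CC[z]u+\CC[z]v$ with the least sum of degrees. Their leading coefficients $u_0,v_0$ are then linearly independent, since otherwise one degree could be lowered. Comparing leading coefficients gives $u_0bv_0=v_0bu_0$ for all $b\in B$. This contradicts rationality.

(3) Choose a non-zero element $w=\sum b_jz^j$ of the ideal with the fewest terms, and let $b$ be one of its non-zero coefficients. For $r\in B$ the element $brw-wrb$ has fewer terms, so it is zero. By rationality each $b_j$ lies in $\CC b$.
\end{proof}

\subsection{The key proposition}

\begin{prop}\label{key}
Let $\xi_1,\dots,\xi_s\in\LL$ have images in $\MM$ that are linearly independent over $\CC[x]$. If $u_1,\dots,u_s\in C$ and $\sum_i\hat\xi_iu_i=0$, then all $u_i=0$.
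\end{prop}

\begin{proof}
Take a counterexample with $s$ least. Then every $u_i$ is non-zero. For $r\in C$, multiply the relation on the left by $u_1r$, multiply it on the right by $ru_1$, and subtract. We get
\[
\sum_{i\ge2}\hat\xi_i\,(u_1ru_i-u_iru_1)=0 .
\]
By minimality $u_1ru_i=u_iru_1$. By Lemma \ref{lead}(2) there are polynomials $p_i$ with $p_1\ne0$ and $p_1(z)u_i=p_i(z)u_1$. Multiplying the relation by $p_1(z)$ gives
\[
\hat\xi\,u_1=0,\qquad\text{where }\xi=\sum_ip_i(x)\xi_i\notin J\LL .
\]

Let $\mathcal U=Cu_1C$. Then $\hat\xi\,\mathcal U=0$. Since $[\LL,C]\subseteq C$, we have $[\LL,\mathcal U^{j+1}]\subseteq\mathcal U^j$. Let $\mathcal G_j$ be the span of the currents
\[
[\eta_1,[\eta_2,\dots[\eta_i,\hat\xi]\dots]],\qquad \eta_l\in\LL,\quad 1\le i\le j .
\]
The identity $[\eta,\phi]w=[\eta,\phi w]-\phi[\eta,w]$ shows by induction that
\begin{equation}\label{kill}
\mathcal G_j\,\mathcal U^{j+1}=0 .
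\end{equation}

Let $\mathfrak m_j\subseteq\LL$ be the span of the same commutators, formed in $\LL$ with $\xi$ in place of $\hat\xi$. These are $R$-submodules of $\LL$, so $\mathfrak m_j=\mathfrak m_{j+1}$ for some $j$. By \eqref{cur} this gives $\mathcal G_{j+1}\subseteq\mathcal G_j+\mathcal S$. Therefore $[\LL,\mathcal G_{j+1}]\subseteq\mathcal G_{j+1}$.

It follows that $\{w\in B[z]\mid\mathcal G_{j+1}w=0\}$ is a two-sided ideal. It is non-zero by \eqref{kill} and Lemma \ref{lead}(1). So it contains an element $p(z)b$ as in Lemma \ref{lead}(3). For $\phi\in\mathcal G_{j+1}$ we obtain $\phi(p)Bb=0$, and hence $\phi(p)=0$.

Take $\phi=[\eta,\hat\xi]$. We find that $p(x)\xi$ commutes in $B$ with every $\eta\in\LL$. So it is a scalar in $B$, and $p(x)\xi\in I\LL\subseteq J\LL$. This contradicts Lemma \ref{xq}(1).
\end{proof}

\section{Generators of a primitive ideal}\label{s4}

\begin{thm}\label{main}
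Let $P$ be a rational ideal of $U$, for example the annihilator of any irreducible $\Lb$-module. Lift an ordered basis of $\LL/J\LL$ to $\LL$. Then the ordered monomials in these elements form a basis of $U/P$ as a right $B_0$-module. Consequently $P$ is generated by its intersection with $U(J\LL\oplus Z)$.
\end{thm}

\begin{proof}
The last statement follows from the first by the PBW theorem. Let $B_m$ be the span of the products $\xi_1\cdots\xi_ic$ with $i\le m$, $\xi_l\in\LL$ and $c\in B_0$. Multiplication induces surjections
\[
\mu_m:S^m(\MM)\otimes B_0\longrightarrow B_m/B_{m-1},
\]
and we must show that they are injective. This is clear for $m=0$. Suppose that $m\ge1$ is least with $\ker\mu_m\ne0$.

We identify $S^m(\MM)$ with the symmetric tensors in $\MM^{\otimes m}$. Let $x_i$ and $\eta^{(i)}$ denote the actions of $x$ and of $\eta\in\LL$ on the $i$-th factor. Since $\MM$ is a union of free $\CC[x]$-modules, $\MM^{\otimes m}\otimes B_0$ is torsion free over $\CC[x_1,\dots,x_m]$.

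\medskip\noindent
\textbf{Step 1.} \emph{The kernel of $\mu_m$ contains a non-zero $\sigma\in\MM_{-\nu}^{\otimes m}\otimes B_0$.}

By Lemma \ref{xq}(2), the derivation $\ad(q(x)\eta)$ kills $B_0$. So $\ker\mu_m$ is stable under $\sum_iq(x_i)\eta^{(i)}$. For $\eta\in\LL_-$ these operators lower the grading of $\MM^{\otimes m}$, which is bounded. Hence some non-zero $\sigma\in\ker\mu_m$ is killed by all of them. Replacing $\eta$ by $x^j\eta$, we get
\[
\sum_ix_i^j\,q(x_i)\,\eta^{(i)}\sigma=0,\qquad 0\le j<m,\quad\eta\in\LL_- .
\]
The Vandermonde determinant acts injectively, and so does $q(x_i)$. Therefore $\eta^{(i)}\sigma=0$ for every $i$. Lemma \ref{ideals}(2) completes the step.

\medskip\noindent
\textbf{Step 2.} \emph{Let $\mu:E^{\otimes m}\otimes B_0\to B$ be the product map. There is a non-zero symmetric tensor $\tau$ with $\mu(\tau)=0$.}

Step 1 gives a relation $\sum\xi_1\cdots\xi_mc\in B_{m-1}$ with $\xi_i\in\LL_{-\nu}$, representing $\sigma$. Apply the derivation $\partial=\ad(q(x)e)$ of $B$. It kills $B_0$. For $\xi\in\LL$ we have
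\[
\partial^\nu\xi=q(x)^\nu(\ad e)^\nu\xi\in E,\qquad\partial^{\nu+1}\xi=0;
\]
no central term survives, for reasons of weight. So $\partial^{\nu m}$ kills $B_{m-1}$, and it sends $\xi_1\cdots\xi_mc$ to
\[
\frac{(\nu m)!}{(\nu!)^m}\,(\partial^\nu\xi_1)\cdots(\partial^\nu\xi_m)\,c .
\]
The map $\partial^\nu:\MM_{-\nu}\to E$ is injective. So we may take $\tau=(\partial^\nu)^{\otimes m}\sigma$.

\medskip\noindent
\textbf{Step 3.} \emph{We may assume that $\mu(F\tau)=0$ for every $F\in\CC[x_1,\dots,x_m]$.}

Let $g\in q\,\CC[z]$. The derivation $\ad(g(x)h)$ kills $B_0$ and acts on $E$ as $\nu g(x)$. So $\ker\mu$ is stable under $\sum_ig(x_i)$. The same holds for the powers of $g$. By Newton's identities, $\ker\mu$ is stable under $\prod_ig(x_i)$.

As $g$ varies, these products span the symmetric polynomials divisible by $\prod_iq(x_i)$. Replace $\tau$ by $\prod_iq(x_i)\,\tau$. Then $\mu(F\tau)=0$ for symmetric $F$. Since $E$ is commutative and $\tau$ is symmetric, $\mu(F\tau)$ depends only on the symmetrization of $F$. This proves the step.

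\medskip\noindent
\textbf{Step 4.} Choose a finitely generated $\CC[x]$-submodule of $E$ that contains the first factors of $\tau$. It is free. Let $\zeta_1,\dots,\zeta_s\in q(x)\LL_\nu$ represent a basis. Write
\[
\tau=\sum_{i,j}x^j\zeta_i\otimes\tau_{ij},\qquad\tau_{ij}\in E^{\otimes(m-1)}\otimes B_0 .
\]
The $\tau_{ij}$ are symmetric. Put
\[
u_i=q(z)\,\mu\Big(\prod_{l=2}^m(x_l-z)^2\,\sum_jz^j\tau_{ij}\Big)\in B[z].
\]
This is a $\CC[z]$-linear combination of products of $m-1$ elements $\zeta^\sharp$ with an element of $q(z)B_0$. So $u_i\in C$ by Lemma \ref{local}.

Apply Step 3 with $F=p(x_1)q(x_1)\prod_{l\ge2}(x_l-x_1)^2$. It says that the current $\sum_i\hat\zeta_iu_i$ vanishes at $p$. As $p$ is arbitrary, Proposition \ref{key} gives $u_i=0$ for all $i$.

Choose $i$ with some $\tau_{ij}\ne0$, and take the largest such $j$. The coefficient of $z^{j+2(m-1)+\deg q}$ in $u_i$ is a non-zero multiple of $\mu(\tau_{ij})$. Thus $\tau_{ij}$ is a non-zero element of $\ker\mu_{m-1}$. This contradicts the choice of $m$.
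\end{proof}

\begin{cor}\label{pure}
If the support ideal $I$ of $P$ satisfies $J=I$, then $U/P=U_\chi(\LL/I\LL)$. In particular, if $\LL$ acts faithfully on an irreducible module, its annihilator is generated by the elements $\omega-\chi(\omega)$, $\omega\in Z$.
\end{cor}

\section{Classification of primitive ideals}\label{s5}

Fix $\chi$ and a $\chi$-admissible ideal $I$, and define $J$ and $\fj$ as in subsection \ref{points}. The algebra $U_\chi(\fj)$ is a quotient of the enveloping algebra of the finite dimensional Lie algebra $\fj\oplus\CC1$.

The Lie algebra $\LL$ acts on $\fj\oplus\CC1$ by derivations. Its image is perfect, so it is the Lie algebra of a connected algebraic group $G$. This group acts rationally on $U_\chi(\fj)$.

\begin{defn}
The $G$-orbit of a primitive ideal $Q$ of $U_\chi(\fj)$ is \emph{faithful} if $(Q:G)\cap\fj=0$. We write $P(\chi,I,Q)$ for the preimage in $U$ of the ideal of $U_\chi(\LL/I\LL)$ generated by $(Q:G)$.
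\end{defn}

\begin{prop}\label{exist}
If the orbit of $Q$ is faithful, then $P(\chi,I,Q)$ is primitive. Its central character is $\chi$, its support ideal is $I$, and the corresponding ideal of $U_\chi(\fj)$ is $(Q:G)$.
\end{prop}

\begin{proof}
We first find a linear form $\psi$ on $E$ that vanishes on no non-zero $\CC[x]$-submodule. The $\CC(x)$-vector space $\CC(x)\otimes_{\CC[x]}E$ contains $E$ and has at most countable dimension. Embed it in $\CC((x^{-1}))$ as a $\CC(x)$-subspace that meets $\CC(x)$ trivially, and let $\psi$ be the coefficient of $x^{-1}$. If $\psi(x^j\zeta)=0$ for all $j\ge0$, then $\zeta$ is a polynomial, so $\zeta=0$.

Let $N$ be an irreducible $U_\chi(\fj)$-module with annihilator $Q$. Let $E$ act on $N$ by $\psi$, and form the induced module
\[
U_\chi(\LL/I\LL)\otimes_{U_\chi(\fj\oplus E)}N .
\]
It is non-zero and cyclic, so it has an irreducible quotient $V$. Since $N$ is irreducible and generates $V$, it embeds in $V$.

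The ideal $(Q:G)$ is stable under $\ad\LL$, so it kills $V$. On the other hand, the annihilator of $V$ in $U_\chi(\fj)$ is $G$-stable and lies in $Q$. So this annihilator is $(Q:G)$.

Let $I'\supseteq I$ be the support ideal of the annihilator of $V$. If $a\in I'$, then $aE$ kills $N$, so $\psi(aE)=0$ and $aE=0$. Hence $aq(x)\LL_\nu\subseteq J\LL$, which gives $a\in J$. Thus
\[
I'\LL/I\LL\subseteq(Q:G)\cap\fj=0,
\]
and $I'=I$. By Theorem \ref{main} the annihilator of $V$ is $P(\chi,I,Q)$.
\end{proof}

\begin{thm}\label{class}
The map $(\chi,I,Q)\mapsto P(\chi,I,Q)$ gives a bijection onto the set of primitive ideals of $U(\Lb)$ from the set of triples consisting of
\begin{enumerate}
\item[(1)] a linear form $\chi$ on $Z$;
\item[(2)] an ideal $I$ of $R$ with $\chi(I\Omega)=0$;
\item[(3)] a faithful $G$-orbit of primitive ideals $Q$ of $U_\chi(\fj)$.
\end{enumerate}
Moreover, an ideal of $U(\Lb)$ is primitive if and only if it is rational.
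\end{thm}

\begin{proof}
By Proposition \ref{exist} the ideal $P(\chi,I,Q)$ is primitive and determines $\chi$, $I$ and $(Q:G)$. By Theorem \ref{quoted} it therefore determines the orbit of $Q$.

Conversely, let $P$ be rational, with central character $\chi$ and support ideal $I$. Let $Q'$ be the kernel of $U_\chi(\fj)\to U/P$. Apply Lemma \ref{restrict} with $S=B_0$ and with $\mathcal D$ the image of $\LL$. It shows that $Q'$ is $G$-rational. By Theorem \ref{quoted}, $Q'=(Q:G)$ for a primitive ideal $Q$. Its orbit is faithful by Lemma \ref{supp}. Theorem \ref{main} now gives $P=P(\chi,I,Q)$. Together with Lemma \ref{primrat}, this proves both statements.
\end{proof}

\noindent\textbf{Example.} Suppose that $I$ is a radical ideal, and that the support has $s$ isolated points. Then $R/I=R/J\times\CC^s$ and $U_\chi(\fj)=U(\fg)^{\otimes s}$, and $G$ fixes every ideal. So the primitive quotients with support ideal $I$ are exactly the algebras
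\[
U_\chi(\LL/J\LL)\otimes U(\fg)/Q_1\otimes\cdots\otimes U(\fg)/Q_s,
\]
where each $Q_i$ is a primitive ideal of $U(\fg)$ other than the augmentation ideal.

\begin{cor}
Every ascending chain of primitive ideals of $U(\Lb)$ stabilizes.
\end{cor}

\begin{proof}
Along such a chain $\chi$ is constant, and $I$ is eventually constant. From then on the ideals are determined by ideals of the noetherian algebra $U_\chi(\fj)$.
\end{proof}

\section{Adding the degree derivations}\label{s6}

The torus $T=(\CC^\times)^{n+1}$ acts rationally on $U$ through the $\ZZ^{n+1}$-grading, and its Lie algebra is $D$. For an ideal $P$ of $U$, the ideal $(P:T)$ is the largest graded ideal in $P$. Call $P$ \emph{non-trivial} if it is not the augmentation ideal. The primitive ideals of $\Ut$ that contain $\Lb$ are the kernels of the characters of $D$. The following theorem gives all the others.

\begin{thm}\label{graded}
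The map $P\mapsto\Ut\,(P:T)$ gives a bijection from the $T$-orbits of non-trivial primitive ideals of $U(\Lb)$ onto the primitive ideals of $U(\Lt)$ that do not contain $\Lb$.
\end{thm}

We first show that no degree derivation becomes inner, even in a weak sense.

\begin{lem}\label{outer}
Let $P$ be a non-trivial primitive ideal of $U$, let $B=U/P$, and let $0\neq\delta\in D$. There are no $b,w,w'\in B$ with $b\ne0$ such that
\begin{equation}\label{inner}
b\,\delta(r)\,b=b\,r\,w-w'\,r\,b\quad\text{in $B$, for all }r\in U .
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{inner} holds. Then $b\,\delta(P)\,b=0$ in $B$. Since $P+\delta(P)$ is an ideal and $B$ is prime, $\delta(P)\subseteq P$. So $\delta$ preserves the support ideal $I$. As $P$ is non-trivial, $I\ne R$.

Choose a monomial $y\in R$ with $\delta(y)=\lambda y$ and $\lambda\ne0$. We claim that $R/I$ is torsion free over $\CC[y]$. Otherwise, for some $c\in\CC$, the elements killed by a power of $y-c$ form a non-zero ideal $N$. It is $\delta$-stable. Let $j\ge1$ be least with $(y-c)^jN=0$. Applying $\delta$ gives $j\lambda y(y-c)^{j-1}N=0$, which is impossible because $y$ is a unit. This proves the claim. Hence $J=I$, and $B=U_\chi(\LL/I\LL)$ by Corollary \ref{pure}.

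Put $r_j=y^je$ for $j\ge0$. These elements are linearly independent in $B$, and $\delta(r_j)=j\lambda r_j$. In $B$ we have
\[
\eta\,(y^j\xi)\in(y^j\xi)\,\eta+y^j[\eta,\xi]_0+\CC .
\]
Using this rule to move $r_j$ to the left, we obtain
\[
b\,r_j\,b\in\sum_i(y^j\xi_i)u_i+W,\qquad b\,r_j\,w-w'r_j\,b\in\sum_i(y^j\xi_i)v_i+W .
\]
Here the $\xi_i\in\LL/I\LL$ are linearly independent, $u_i,v_i\in B$, the subspace $W\subseteq B$ is finite dimensional, and none of these depends on $j$.

Choose a finite dimensional subspace $W'$ of $\LL/I\LL$ such that $W$ and all $u_i,v_i$ lie in the span of the ordered monomials in a basis of $W'$. Since $\LL/I\LL$ is torsion free over $\CC[y]$, the $y^j\xi_i$ are linearly independent modulo $W'$ for large $j$. So \eqref{inner} and the PBW theorem give $j\lambda u_i=v_i$ for all large $j$. Therefore $u_i=0$, and $b\,r_j\,b\in W$ for all $j$. This is impossible, since $B$ is a domain and the $r_j$ are linearly independent.
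\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Let $\widetilde P$ be a primitive ideal of $\Ut$ that does not contain $\Lb$. Let $S$ be the image of $U$ in $\Ut/\widetilde P$. By Lemmas \ref{primrat} and \ref{restrict}, the ideal $\widetilde P\cap U$ is $T$-rational. By Theorems \ref{quoted}(2) and \ref{class}, it equals $(P:T)$ for a primitive ideal $P$, unique up to $T$. This $P$ is non-trivial. Note that a non-zero homogeneous element of $S$ has non-zero image in $B=U/P$.

\medskip\noindent
\textbf{Claim.} $\widetilde P=\Ut\,(P:T)$.

Otherwise there is a non-trivial relation
\[
\rho=\sum_\alpha d^\alpha b_\alpha=0\quad\text{in }\Ut/\widetilde P,
\]
where the $d^\alpha$ are monomials in $d_0,\dots,d_n$ and $b_\alpha\in S$. Choose it of least degree $m\ge1$, and then with the fewest terms of degree $m$. Using $\ad D$, we may assume that all $b_\alpha$ are homogeneous of the same degree $l$. Let $b$ be a non-zero coefficient $b_\alpha$ with $|\alpha|=m$.

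For $r\in S$ homogeneous of degree $k$, consider the relation
\[
br\rho-\rho\,rb=\sum_\alpha\big((d-l-k)^\alpha\,b\,r\,b_\alpha-d^\alpha\,b_\alpha\,r\,b\big).
\]
It has fewer terms of degree $m$, so all its coefficients vanish. In degree $m$ this gives $brb_\alpha=b_\alpha rb$ for all $r\in S$. As $B$ is rational, $b_\alpha\in\CC b$ for $|\alpha|=m$. So the top part of $\rho$ is $F(d)\,b$ for a non-zero homogeneous polynomial $F$.

Choose $\beta$ with $|\beta|=m-1$ such that the coefficients $c_i$ of $d^\beta$ in $\partial F/\partial d_i$ are not all zero. The coefficient of $d^\beta$ in the relation above gives
\[
\sum_ic_i(k_i+l_i)\,b\,r\,b=b\,r\,b_\beta-b_\beta\,r\,b .
\]
This is \eqref{inner}, with $\delta=\sum c_id_i$, $w=b_\beta-(\sum c_il_i)b$ and $w'=b_\beta$. It contradicts Lemma \ref{outer}, and the claim follows.

\medskip
Conversely, let $P$ be the annihilator of a non-trivial irreducible $U$-module $V$. The module $\Ut\otimes_UV$ is cyclic, so it has an irreducible quotient $\widetilde V$, and $V$ embeds in $\widetilde V$. The annihilator of $\widetilde V$ in $U$ is graded, lies in $P$, and contains $(P:T)$. So it equals $(P:T)$. By the claim, the annihilator of $\widetilde V$ in $\Ut$ is $\Ut\,(P:T)$. Since this ideal meets $U$ in $(P:T)$, it determines the orbit of $P$.
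\end{proof}

\section{Central quotients and integrable modules}\label{s7}

For a linear form $\chi$ on $Z$, let $I_\chi$ be the largest $\chi$-admissible ideal of $R$.

\begin{thm}\label{simple}
If $R/I_\chi$ has no non-zero finite dimensional ideal, then $U_\chi(\LL/I_\chi\LL)$ is simple. The central quotient $U_\chi(\LL)$ is simple if and only if $I_\chi=0$.
\end{thm}

\begin{proof}
A maximal ideal of $U_\chi(\LL/I_\chi\LL)$ gives a primitive ideal of $U$ with central character $\chi$. Its support ideal is admissible and contains $I_\chi$, so it equals $I_\chi$. By Corollary \ref{pure} the maximal ideal is zero. This proves the first statement, and the second when $I_\chi=0$. If $I_\chi\ne0$, then $U_\chi(\LL/I_\chi\LL)$ is a proper non-zero quotient of $U_\chi(\LL)$.
\end{proof}

For example, $I_\chi=0$ whenever $\chi$ is non-zero and vanishes in all non-zero degrees. For $n=0$ this is the simplicity theorem of \cite{BS}.

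We return to the modules of \cite{RS}. Let $Y_1,\dots,Y_r$ be distinct lines in $\operatorname{Spec}R$, each defined by fixing the values of $t_1^{m_1},\dots,t_n^{m_n}$. Let $I$ be the ideal of their union. Restriction to $Y_i$ maps $\Lb$ onto a derived affine Lie algebra, and sends $\omega\in Z$ to $\operatorname{Res}_{t_0=0}(\omega|_{Y_i})$ times a central element. Let $M$ be a non-zero module for the direct sum of these $r$ algebras, on which the central elements act by non-zero scalars $c_1,\dots,c_r$. Its central character as an $\Lb$-module is
\[
\chi(\omega)=\sum_ic_i\operatorname{Res}_{t_0=0}(\omega|_{Y_i}).
\]
By \cite{RS}, after a change of coordinates, every irreducible integrable $\Lt$-module of non-zero level with finite dimensional weight spaces has such an $M$ as an $\Lb$-quotient.

\begin{cor}
The annihilator $P$ of $M$ in $U$ is a maximal ideal. It is generated by $I\LL$ and the elements $\omega-\chi(\omega)$. If an irreducible $\Lt$-module $V$ has $M$ as an $\Lb$-quotient, its annihilator is $\Ut\,(P:T)$. Thus these annihilators depend only on the lines and the levels, and not on the highest weights.
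\end{cor}

\begin{proof}
The ideal $I$ is admissible. The lines are disjoint, so $R$ maps onto the product of their coordinate rings. Hence $\chi(aR\,dt_0/t_0)=0$ forces $a$ to vanish on each $Y_i$. So $I_\chi=I$, and Theorem \ref{simple} gives the first two statements.

The space $(P:T)V$ is a $\Lt$-submodule of $V$ that maps to zero in $M$, so it is zero. The annihilator of $V$ in $U$ is graded and lies in $P$, so it equals $(P:T)$. Now apply the claim in the proof of Theorem \ref{graded}.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The proof of Theorem \ref{main} for rational ideals works over any extension field of $\CC$. Let $P$ be a prime ideal of $U$, and let $K$ be the extended centroid of $U/P$. The central closure of $U/P$ is a rational $K$-algebra \cite{EMO}. So $P$ is the intersection with $U$ of an ideal of $U\otimes K$ that is generated as in Theorem \ref{main}. In this sense every prime ideal is the generic member of a family, like the moving line of the introduction.
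\item Sections \ref{s2} to \ref{s5} do not use that $R$ is a Laurent polynomial ring. Theorems \ref{main} and \ref{class} therefore hold also for the universal central extension of $\fg\otimes R$, where $R$ is any finitely generated commutative algebra.
\item We have not treated the Lie tori that are not finitely generated over their centroids. For them the algebra $\fj$ can be infinite dimensional, and a further argument is needed.
\end{enumerate}

\end{document}
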